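\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\begin{document}

\title{The spectral radius of graphs without large grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov's conjectures on the spectral radius of graphs without a given even cycle or tree are now theorems. Their proofs use that these graphs have Tur\'an number $o(n^{3/2})$, so that nearly regular graphs cannot be extremal. This fails for a grid. In this paper, we determine the unique graph of large order with maximum spectral radius and no $s\times t$ grid, for all $s,t\ge2$ with $st$ above an absolute constant. For even $s$ and $t$, it is the join of $K_{st/2-1}$ and a maximum matching. More generally, let $H$ be a leveled planar graph of bounded degree whose width is a small fraction of its order. We prove that every $H$-free graph of large order $n$ with maximum spectral radius contains $K_{k,n-k}$, where $k+1$ is the least size of a color class of $H$.
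\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a graph $G$, we denote by $A(G)$ its adjacency matrix, by $\mu(G)$ the largest eigenvalue of $A(G)$, and by $\Delta(G)$ its maximum degree. We use $G\vee H$ for the join, $G+H$ for the disjoint union, and $jG$ for $j$ disjoint copies of $G$. The path and the cycle on $\ell$ vertices are $P_\ell$ and $C_\ell$. The \emph{grid} $F_{s,t}$ has the vertices $(x,y)$ with $1\le x\le t$ and $1\le y\le s$, two of them being adjacent if they are at distance one. Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, let $S_{n,k}(R)$ be obtained from it by placing a copy of a graph $R$ in the independent set, and put $S_{n,k}^+=S_{n,k}(K_2)$.

The Tur\'an number $\mathrm{ex}(n,H)$ is the largest number of edges in an $H$-free graph of order $n$. The Brualdi--Solheid--Tur\'an problem asks for the largest spectral radius instead. Nikiforov~\cite{N10} solved it for paths, and made conjectures for even cycles and for trees. Gao and Hou~\cite{GH} proved the version of the first conjecture in which all long cycles are forbidden, and Cioab\u a, Desai and Tait~\cite{CDT1,CDT2} proved both conjectures.

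\begin{thm}[Cioab\u a, Desai and Tait, 2024]\label{THM:cycle}
Let $k\ge2$ and let $n$ be sufficiently large. Then $S_{n,k}^+$ is the unique $C_{2k+2}$-free graph of order $n$ with maximum spectral radius.
\end{thm}

Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ} showed that $n$ may be taken linear in $k$. Byrne, Desai and Tait~\cite{BDT} proved a general theorem of this kind for families with linear Tur\'an number.

In all these results the Tur\'an number is $o(n^{3/2})$. Since $\mu(S_{n,k})\sim\sqrt{kn}$, nearly regular graphs are then ruled out from the start. If $H$ contains $C_4$, then $\mathrm{ex}(n,H)=\Omega(n^{3/2})$, and such graphs can win. They do so for $K_{2,t}$ with $t\ge3$, where F\"uredi's graphs~\cite{F} have spectral radius $(1+o(1))\sqrt{(t-1)n}$. The exact results that we know for a bipartite graph containing $C_4$ concern $C_4$ itself~\cite{N07,ZW} and graphs whose cycles are disjoint or meet in one vertex~\cite{FZL,D}.

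A basic example in which the four-cycles interlock is the grid. Brada\v c, Janzer, Sudakov and Tomon~\cite{BJST} proved that $\mathrm{ex}(n,F_{t,t})=\Theta_t(n^{3/2})$, and Gao, Janzer, Liu and Xu~\cite{GJLX} obtained the bound $5t^{3/2}n^{3/2}$. For large $t$, this bound leaves room for regular graphs whose degree is far above the spectral radius of the best $S_{n,k}$, which is about $t\sqrt{n/2}$. We solve the spectral problem exactly for all large grids.

\begin{thm}\label{THM:grid}
There is an absolute constant $h_0$ such that the following holds. Let $s,t\ge2$, $st\ge h_0$ and $k=\lfloor st/2\rfloor-1$, and let $n$ be sufficiently large. Define $R_0$ as follows.

(a) If $s$ and $t$ are even, then $R_0=\lfloor\frac{n-k}2\rfloor K_2$.

(b) If $s$ is even and $t$ is odd, then $R_0=\frac{t-1}2K_2$.

(c) If $s\le t$ are odd, then $R_0=C_4$ for $s=3$, $R_0=C_4+K_2$ for $s=5$, and $R_0=sK_2$ for $s\ge7$.

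\noindent Then $S_{n,k}(R_0)$ is the unique $F_{s,t}$-free graph of order $n$ with maximum spectral radius.
\end{thm}

Theorem~\ref{THM:grid} comes from a structure theorem for a class of graphs introduced by Heath and Rosenberg~\cite{HR}; see also~\cite{BDDEW}. A graph is \emph{leveled planar} if its vertex set can be partitioned into nonempty linearly ordered levels $V_1,\dots,V_L$ so that every edge joins consecutive levels and no two edges cross. Here $uv$ and $u'v'$ \emph{cross} if $u<u'$ in $V_i$ and $v>v'$ in $V_{i+1}$. A \emph{transversal} consists of one vertex from each level. We say that the graph has \emph{width} at most $w$ if, for some such partition, edges can be added between consecutive levels without crossings so that the vertex set is covered by $w$ transversal paths.

Paths have width one and even cycles have width two. Let the levels of $F_{s,t}$ be the diagonals on which $x+y$ is constant, ordered by $y$. Every row and every column extends to a transversal path. Hence $F_{s,t}$ and its spanning subgraphs, such as hexagonal walls, have width at most $\min\{s,t\}$.

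\begin{thm}\label{THM:structure}
For every $d\ge2$ there is $c>0$ with the following property. Let $H$ be a leveled planar graph of order $h$ without isolated vertices, with $\Delta(H)\le d$ and with width at most $ch$. Let $k+1$ be the least size of a color class in a proper $2$-coloring of $H$. If $n$ is sufficiently large, then every $H$-free graph $G$ of order $n$ with maximum spectral radius contains $K_{k,n-k}$, and $\mu(G)=\sqrt{kn}+O(1)$.
\end{thm}

The main step is to show that graphs without vertices of linear degree are far from extremal.

\begin{thm}\label{THM:embed}
For every $\varepsilon>0$ there is $c>0$ with the following property. If $H$ is a leveled planar graph of order $h$ and width at most $ch$, then there is $C=C(H,\varepsilon)$ such that every $H$-free graph $G$ of order $n$ satisfies
$$\mu(G)^2\le\max\{\varepsilon hn,\ C\Delta(G)\}.$$
\end{thm}

As in~\cite{GJLX}, we embed $H$ by moving a path through $G$ one vertex at a time. The greedy embedding used there needs about $h$ choices at every move, whereas we have only about $\varepsilon h$ choices on average. We therefore turn the moves into weight-preserving permutations of the orderings of $V(G)$. The use of orderings is inspired by the 2026 proof of the Erd\H os--S\'os conjecture, found by GPT-6 Astra and presented in~\cite{RS,W}.

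Section 2 contains the tools. Theorems~\ref{THM:embed}, \ref{THM:structure} and~\ref{THM:grid} are proved, in this order, in Section 3. Two conjectures are stated in Section 4.

\section{Preliminaries}

We also write:
\begin{flushleft}
- $e(G)$ for the number of edges of $G$, and $G[U]$ for the subgraph induced by $U$;\\
- $d(v)$ for the degree of $v$, and $N(U)$ for the set of vertices with a neighbor in $U$;\\
- $\|\cdot\|$ for the Euclidean norm and its operator norm;\\
- $\mathbf 1$ for the all-ones vector;\\
- $X=(X_0,\dots,X_N)$ for a walk of length $N$, whose indices are called \emph{sites}.
\end{flushleft}

The first fact is standard.

\begin{fact}\label{FACT:norm}
If $E(G)=E(G_1)\cup E(G_2)$, then $\mu(G)\le\mu(G_1)+\mu(G_2)$. For a $(0,1)$-matrix $M$, the number $\|M\|^2$ is at most the number of ones in $M$, and at most the largest row sum times the largest column sum. A bipartite graph with biadjacency matrix $M$ has spectral radius $\|M\|$.
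\end{fact}

\begin{fact}\label{FACT:join}
Fix $k\ge1$ and let $n\to\infty$.

(1) If $Q$ has order $k$, $R$ has order $n-k$ and $\Delta(R)$ is bounded, then
$$\mu(Q\vee R)=\sqrt{kn}+e(Q)/k+e(R)/n+o(1).$$

(2) Let $R$ and $R'$ be fixed graphs. If the pair $(e,\sum_v d(v)^2)$ is lexicographically larger for $R'$ than for $R$, then $\mu(S_{n,k}(R'))>\mu(S_{n,k}(R))$ for large $n$.
\end{fact}

\begin{proof}
For a graph $F$ and $z>\mu(F)$, consider the decreasing function
$$f_F(z)=\sum_{i\ge0}\frac{\mathbf 1^TA(F)^i\mathbf 1}{z^{i+1}}=\frac{|V(F)|}z+\frac{2e(F)}{z^2}+\frac{\sum_v d(v)^2}{z^3}+\cdots.$$
Let $\mu=\mu(Q\vee R)$, with Perron vector $x$. The restriction of $x$ to $Q$ is $(\sum_{v\in R}x_v)(\mu I-A(Q))^{-1}\mathbf 1$, and similarly for $R$. Summing coordinates gives $f_Q(\mu)f_R(\mu)=1$. Since $\mu\ge\sqrt{k(n-k)}$, we get
$$\mu^2=\big(k+2e(Q)/\mu+O(1/n)\big)\big(n+2e(R)/\mu+O(1)\big),$$
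which gives (1). For (2), add isolated vertices to $R$ and $R'$ up to order $n-k$. The difference $f_{R'}(z)-f_R(z)$ does not depend on $n$ and is positive for large $z$.
\end{proof}

Three lemmas are needed for Theorem~\ref{THM:embed}. The first one describes how a transversal sweeps across $H$.

\begin{lem}\label{LEM:sweep}
Let $H$ be a leveled planar graph of width at most $w$. There is a sequence of transversals $T_0,\dots,T_f$ with the following properties.

(1) Each step from $T_{r-1}$ to $T_r$ changes one level, and brings in a vertex which has not appeared before.

(2) Every vertex of $H$ lies in some $T_r$, and the two ends of every edge lie in a common $T_r$.

(3) The steps split into at most $2w$ consecutive runs, in each of which the changed levels strictly increase or strictly decrease.
\end{lem}

\begin{proof}
Take $w$ covering paths as in the definition of width. Let $Q_j(i)$ be the $j$th smallest of their vertices in $V_i$, counted with multiplicity. As there are no crossings, $Q_j(i)Q_j(i+1)$ is an edge of one of the paths. Moreover, $Q_1(i)$ and $Q_w(i)$ are the first and last vertices of $V_i$, and $Q_{j+1}(i)$ is $Q_j(i)$ or its successor.

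We start with $Q_1$ and pass from $Q_j$ to $Q_{j+1}$ in two runs. Let $I$ be the set of levels in which they differ. Let $I^-$ consist of those $i\in I$ for which $i+1\in I$ and $Q_j(i)Q_{j+1}(i+1)\in E(H)$. Change the levels of $I\setminus I^-$ in increasing order, and then those of $I^-$ in decreasing order. For $i,i+1\in I$, level $i+1$ is changed before level $i$ exactly when $i\in I^-$.

Only the assertion about edges needs a proof. Let $uv$ be an edge with $u\in V_i$ and $v\in V_{i+1}$ which lies in no $Q_j$. Take the least $j\ge1$ with $Q_{j+1}(i)\ge u$ and $Q_{j+1}(i+1)\ge v$. Then $Q_j(i+1)<v$ or $Q_j(i)<u$.

In the first case $Q_{j+1}(i+1)=v$, so $Q_{j+1}(i)>u$ and $Q_j(i)\ge u$. Since $uv$ does not cross $Q_j$, we have $Q_j(i)=u$. Hence $i\in I^-$, and $u,v$ appear together after level $i+1$ is changed. In the second case, symmetrically, $i,i+1\in I$, $u=Q_{j+1}(i)$ and $v=Q_j(i+1)$. An edge $Q_j(i)Q_{j+1}(i+1)$ would cross $uv$. Hence $i\notin I^-$, and $u,v$ appear together after level $i$ is changed.
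\end{proof}

For a family $\mathcal W$ of walks and $X\in\mathcal W$, let $m_i(X)$ be the number of members of $\mathcal W$ which agree with $X$ outside the site $i$. These members form an \emph{$i$-class}. The next lemma makes all classes large at most sites, and controls the remaining sites on average. Its first step is a weighted form of the deletion argument in~\cite{GJLX}.

\begin{lem}\label{LEM:measure}
Let $\ell\ge2$, $J\ge1$ and $N=J\ell$. Let $G$ have order $n$ and spectral radius $\mu=\sqrt{Kn}>0$. There are a family $\mathcal W$ of walks of length $N$, a nonnegative unit vector $y$ and a number $\Lambda\ge\mu^\ell/2$ such that $\nu(X)=y_{X_0}y_{X_N}\Lambda^{-J}$ is a probability distribution on $\mathcal W$ and, for $0<i<N$:

(1) if $\ell\nmid i$, then $m_i(X)\ge K/(2\ell)$ for all $X\in\mathcal W$;

(2) if $\ell\mid i$, then $\sum_{X\in\mathcal W}\nu(X)/m_i(X)\le4/K$.
\end{lem}

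\begin{proof}
Let $A=A(G)$ and let $x$ be a nonnegative unit eigenvector for $\mu$. Give a walk of length $\ell$ from $u$ to $v$ the weight $x_ux_v$. The total weight is $\mu^\ell$. For $0<i<\ell$, the members of an $i$-class have a common weight, and the sum of these weights over all $i$-classes is at most
$$(x^TA^{i-1}\mathbf 1)(\mathbf 1^TA^{\ell-i-1}x)\le n\mu^{\ell-2}=\mu^\ell/K.$$
As long as some nonempty $i$-class with $0<i<\ell$ has fewer than $K/(2\ell)$ remaining members, delete them. Each class is treated at most once, so the deleted weight is at most $\mu^\ell/2$. Let $\mathcal F$ consist of the remaining walks and their reversals. For $0<i<\ell$, every nonempty $i$-class of $\mathcal F$ has at least $K/(2\ell)$ members.

Let $M_{uv}$ be the number of walks in $\mathcal F$ from $u$ to $v$. The matrix $M$ is symmetric, and its largest eigenvalue $\Lambda$ is at least $x^TMx\ge\mu^\ell/2$. Let $y$ be a nonnegative unit eigenvector for $\Lambda$, and let $\mathcal W$ consist of all concatenations of $J$ members of $\mathcal F$. Then $\sum_X\nu(X)=y^TM^Jy/\Lambda^J=1$, and (1) holds.

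For $i=a\ell$, the sum in (2) counts the common weight of each nonempty $i$-class once. Such a class is determined by $(X_0,\dots,X_{i-1})$ and $(X_{i+1},\dots,X_N)$. So the sum is at most
$$\frac{(y^TM^{a-1}A^{\ell-1}\mathbf 1)(\mathbf 1^TA^{\ell-1}M^{J-a-1}y)}{\Lambda^J}
=\frac{(y^TA^{\ell-1}\mathbf 1)^2}{\Lambda^2}\le\frac{n\mu^{2\ell-2}}{\Lambda^2}\le\frac4K.$$
\end{proof}

\begin{lem}\label{LEM:induced}
For all $N,h\ge1$ and $\tau>0$ there is $C$ such that the following holds. Let $G$ be a $K_{h,h}$-free graph whose spectral radius $\mu$ satisfies $\mu^2\ge C\Delta(G)>0$, and let $y$ be a nonnegative unit vector. Give each walk $X$ of length $N$ the weight $y_{X_0}y_{X_N}\mu^{-N}$. Then the walks which are not induced paths have total weight at most $\tau$.
\end{lem}

\begin{proof}
The total weight of all walks is at most one. Fix $\eta>0$ and sites $i<m<j$. We bound the weight of the walks in which $X_i$ and $X_j$ are equal or adjacent. Conditioned on $X_m=z$, the vertices $X_i$ and $X_j$ are independent. Call a value of either one \emph{heavy} if its conditional probability exceeds $\eta$, and \emph{light} otherwise.

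Put $B=A(G)/\mu$, $a=B^iy$ and $b=B^{N-m}y$, so that $\|a\|,\|b\|\le1$. The walks with $X_i=u$ and $X_m=z$ have weight $a_u(B^{m-i})_{uz}b_z$. For each $z$, at most $1/\eta$ values $u$ are heavy. Also $\sum_z(B^{m-i})_{uz}^2\le d(u)/\mu^2\le1/C$, because $\|B\|=1$. By two applications of the Cauchy--Schwarz inequality, the walks with $X_i$ heavy have weight at most
$$\eta^{-1/2}\sum_zb_z\Big(\sum_ua_u^2(B^{m-i})_{uz}^2\Big)^{1/2}\le(C\eta)^{-1/2}.$$
The same bound holds for $X_j$.

Now condition on $X_m=z$. The probability that $X_i$ and $X_j$ are light and equal is at most $\eta$. Let $q$ be the probability that they are light and adjacent, and take $h$ independent copies of each. By Jensen's inequality, used twice, all $h^2$ pairs are light and adjacent with probability at least $q^{h^2}$. As $G$ is $K_{h,h}$-free, this forces two copies of the same variable to take the same light value. Hence $q^{h^2}\le h^2\eta$.

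Summing over $i$ and $j$, the weight in the lemma is at most
$$N^2\big(2(C\eta)^{-1/2}+\eta+(h^2\eta)^{1/h^2}\big).$$
Choose $\eta$ small and then $C$ large.
\end{proof}

\section{Proofs of the theorems}

\centerline{\bf Proof of Theorem~\ref{THM:embed}}
\vspace{5pt}

We may assume that $\varepsilon\le1$. Put $\ell=\lceil64/\varepsilon\rceil$ and $c=\varepsilon^2/(512\ell^2)$. Let $H$ have width $w\le ch$, and take $T_0,\dots,T_f$ from Lemma~\ref{LEM:sweep}; note that $f<h$. Put $J=\lceil h/\ell\rceil+1$ and $N=J\ell$. By averaging, we can add a number from $\{0,\dots,\ell-1\}$ to the indices of all levels so that at most $h/\ell$ steps change a level with index divisible by $\ell$. All indices then lie strictly between $0$ and $N$.

Suppose that $G$ is $H$-free and that $\mu=\mu(G)$ satisfies $\mu^2=Kn$ with $K>\varepsilon h$, and $\mu^2>C\Delta(G)$, where $C$ is large in terms of $H$ and $\varepsilon$. Since $\mu\le\Delta(G)<n$, we have $n>C$. Take $\mathcal W$ and $\nu$ from Lemma~\ref{LEM:measure}. The graph $G$ is $K_{h,h}$-free and $\Lambda^{-J}\le2^J\mu^{-N}$, so Lemma~\ref{LEM:induced} gives
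\begin{equation}\label{EQ:induced}
\nu(\{X: X\text{ is not an induced path}\})\le\frac1{4h}.
\end{equation}

A \emph{state} is an ordering of $V(G)$ whose first $N+1$ entries form a member $X$ of $\mathcal W$. Its weight is $\nu(X)/n'!$, where $n'=n-N-1$. We call the state \emph{good} if $X$ is an induced path. Divide the last $n'$ positions into $2w$ \emph{pools} of size $p=\lceil n/(8w)\rceil$ and a \emph{queue} of size $q=n'-2wp$. As $n$ is large, $q\ge n/2$.

Given a site $0<i<N$ and a pool $P$, we define a \emph{move} on the states. Let $S$ be the set of vertices $v$ such that replacing $X_i$ by $v$ gives a member of $\mathcal W$ with distinct vertices. This set contains $X_i$, and it does not change when such a replacement is made.
\begin{itemize}
\item[(i)] If $P$ holds a vertex of $S$, exchange $X_i$ with the first such vertex. The \emph{cost} is $0$.
\item[(ii)] Otherwise, if the queue holds a vertex of $S$, write the queue as $(\alpha,v,\beta)$, where $v$ is the first such vertex. Replace $X_i$ by $v$, and replace the queue by $(\beta,X_i,\alpha)$. The cost is $|\alpha|+1$.
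\item[(iii)] Otherwise, change nothing. The cost is $q+1$.
\end{itemize}

\begin{claim}\label{CLAIM:bij}
Every move is a weight-preserving permutation of the states.
\end{claim}

A state remains in the same one of the three cases after the move. In case (i) the move is an involution. In case (ii) the old $X_i$ is the last vertex of $S$ in the new queue, so the move can be undone. The weight depends only on $X_0$ and $X_N$, which do not change. This proves the claim.

\begin{claim}\label{CLAIM:cost}
Let $X\in\mathcal W$ be an induced path and let $m=m_i(X)$. The average cost of a move at site $i$, over the states beginning with $X$, is at most $\min\{n/m,\ 8wn/m^2\}$.
\end{claim}

No $X_j$ with $j\ne i$ is adjacent to both $X_{i-1}$ and $X_{i+1}$, so $|S|=m$. List the last $n'$ positions with those of $P$ first and those of the queue next. The vertices of $S\setminus\{X_i\}$ occupy a uniformly random set of $m-1$ places in this list. Let $Z$ be the first of these places, with $Z=n'+1$ if $m=1$. The cost is at most $\max\{Z-p,0\}$. The event $Z>p$ has probability at most $(1-\rho)^{m-1}$, where $\rho=p/n$. Conditioned on it, $Z-p$ has mean $(n'-p+1)/m\le n/m$. Finally, $m\rho(1-\rho)^{m-1}\le1$, so $(1-\rho)^{m-1}\le8w/m$. The claim follows.

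\medskip
Give each run of Lemma~\ref{LEM:sweep} its own pool. Starting from any state, perform $f$ moves. The $r$th move is made at the site whose level changes from $T_{r-1}$ to $T_r$, and uses the pool of the corresponding run.

By (\ref{EQ:induced}), the states have total weight at least $3/4$. By Claim~\ref{CLAIM:bij} and (\ref{EQ:induced}), the initial states for which one of the $f+1$ visited states is not good have weight at most $1/4$. Sum the weight times the total cost over the other initial states. By Claims~\ref{CLAIM:bij} and~\ref{CLAIM:cost} and Lemma~\ref{LEM:measure}, the result is at most
$$\frac h\ell\cdot\frac{4n}K+h\cdot8wn\Big(\frac{2\ell}K\Big)^2\le\frac{4n}{\ell\varepsilon}+\frac{32\ell^2cn}{\varepsilon^2}\le\frac n8 .$$
So those among them with total cost above $n/2$ have weight at most $1/4$. Hence we can fix an initial state for which all visited states are good and the total cost is at most $q$. In particular, case (iii) never occurs.

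\begin{claim}\label{CLAIM:new}
Each of the $f$ moves brings in a vertex which has never been on the path.
\end{claim}

After moves of total cost $b$, the first $q-b$ entries of the queue are the last $q-b$ entries of the initial queue. Since the total cost is at most $q$, a move of type (ii) takes one of these entries, which is new.

Now let a move of type (i) at site $i$ take the vertex $v$. By symmetry, assume that the sites increase in the current run, and let $X$ be the path at the start of that run. Site $i+1$ has not been changed in this run, so $v$ is adjacent to $X_{i+1}$. The only vertices that have been put into the current pool are of the form $X_j$ with $j<i$. None of them is adjacent to $X_{i+1}$, because $X$ is induced. So $v$ has been in the pool from the beginning, and the claim holds.

\medskip
Map the vertex of $T_r$ in level $i$ to the vertex at site $i$ after $r$ moves. By Lemma~\ref{LEM:sweep} and Claim~\ref{CLAIM:new}, this is a well-defined injection of $V(H)$ which sends edges to edges. So $G$ contains $H$, a contradiction. \qed

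\vspace{10pt}
\centerline{\bf Proof of Theorem~\ref{THM:structure}}
\vspace{5pt}

Apply Theorem~\ref{THM:embed} with $\varepsilon=1/(64d^5)$, and take $c\le1/(d+2)$. Color $H$ properly with $k+1$ black vertices, the others being white. Then $d+2\le h\le(d+1)(k+1)$, so $k\ge1$ and $h\le4dk$. Hence every $H$-free graph $F$ satisfies
\begin{equation}\label{EQ:small}
\mu(F)^2\le\max\Big\{\frac{k|V(F)|}{16d^4},\ C\Delta(F)\Big\}.
\end{equation}
Put $j=\lceil k/d^2\rceil$. Greedily choose $j$ black vertices with pairwise disjoint neighborhoods, and call them \emph{special}.

Let $G$ be an $H$-free graph of order $n$ with maximum spectral radius $\mu$. Since $K_{k,n-k}$ is $H$-free, $\mu\ge\sqrt{k(n-k)}$. Since $H\subseteq K_{k+1,h}$,
\begin{equation}\label{EQ:common}
\text{any $k+1$ vertices of $G$ have fewer than $h$ common neighbors.}
\end{equation}
Below, the constants in $O(\cdot)$ depend only on $H$ and $d$, unless a subscript says otherwise.

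\begin{claim}\label{CLAIM:stab}
For every $\xi>0$ and all large $n$, some $k$ vertices of $G$ have at least $(1-\xi)n$ common neighbors.
\end{claim}

Let $\eta>0$ be small, let $n$ be large in terms of $\eta$, and put $D=\{v:d(v)\ge\eta n\}$. By (\ref{EQ:common}), the degrees of any $z$ vertices sum to at most $kn+O_z(1)$. Taking $z=\lfloor k/\eta\rfloor+1$ shows that $|D|\le k/\eta$. Divide the vertices outside $D$ according to their number of neighbors in $D$. This number is more than $k$ in $B_0$, between $k-j+1$ and $k$ in $B_1$, and at most $k-j$ in $B_2$. By (\ref{EQ:common}), $|B_0|=O_\eta(1)$.

Let $G_0$ be the graph on $D\cup B_1\cup B_2$ formed by the edges between $D$ and $B_1\cup B_2$ and the edges inside $B_2$. We first show that
\begin{equation}\label{EQ:main}
\mu(G_0)\ge\mu-O(\sqrt{\eta n}).
\end{equation}
Split $B_1$ into at most $2^{|D|}$ classes according to the neighborhood in $D$. For each class, fewer than $j$ vertices outside $D$ have at least $h$ neighbors in it. Otherwise, map the special vertices to $j$ such vertices, and the other black vertices to common neighbors of the class in $D$. Every white vertex has at most one special neighbor, so the white vertices can be mapped greedily into the class. This gives a copy of $H$.

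Put $\eta'=\eta/(h2^{k/\eta})$. Let $Z$ consist of the vertices outside $D$ which lie in $B_0$, or have degree at least $\eta'n$, or have at least $h$ neighbors in some class. Then $|Z|=O_\eta(1)$. By (\ref{EQ:common}), all but $O_\eta(1)$ of the edges meeting $Z$ form a bipartite graph with degrees at most $\eta n$ on one side and at most $k$ on the other. By Fact~\ref{FACT:norm}, the edges which meet $Z$ or lie inside $D$ form a graph of spectral radius at most $\sqrt{k\eta n}+O_\eta(1)$.

Every other edge outside $G_0$ avoids $D\cup Z$ and has an end in $B_1$. Orient it towards such an end. The outdegrees are at most $h2^{k/\eta}$ and the indegrees are at most $\eta'n$. So these edges form a graph of spectral radius at most $2\sqrt{\eta n}$. This proves (\ref{EQ:main}).

For $i=1,2$, let $M_i$ be the biadjacency matrix between $D$ and $B_i$. Then $\|M_1\|^2\le k|B_1|$ and $\|M_2\|^2\le(k-j)|B_2|$. Put $\theta=\mu(G_0)$ and $\gamma=\mu(G[B_2])$. For small $\eta$, (\ref{EQ:small}) and (\ref{EQ:main}) give $\gamma\le\sqrt{kn}/(4d^2)$ and $\theta\ge\sqrt{kn}/2$. Thus $\gamma/\theta\le j/(2k)$. Let $a_0,a_1,a_2$ be the norms of the restrictions to $D,B_1,B_2$ of an eigenvector for $\theta$. The eigenvalue equations give
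$$\theta a_1\le\|M_1\|a_0,\quad(\theta-\gamma)a_2\le\|M_2\|a_0,\quad\theta a_0\le\|M_1\|a_1+\|M_2\|a_2.$$
In particular, $a_0>0$. Since $k-j\le(k-\frac j2)(1-\frac j{2k})$, we obtain
$$\theta^2\le\|M_1\|^2+\frac{\|M_2\|^2}{1-\gamma/\theta}\le\|M_1\|^2+\Big(k-\frac j2\Big)|B_2|\le kn-\frac j2|B_2|.$$
By (\ref{EQ:main}), this forces $|B_2|=O(\sqrt\eta\,n)$ and then
\begin{equation}\label{EQ:M1}
\|M_1\|^2\ge\big(k-O(\sqrt\eta)\big)n.
\end{equation}

In particular $|D|\ge k$. Take a nonnegative unit vector $y$ on $D$ with $\sum_{v\in B_1}\sigma_v^2=\|M_1\|^2$, where $\sigma_v$ is the sum of $y$ over the neighbors of $v$ in $D$. Let $W$ be the set of $k$ vertices with the largest entries of $y$. Every $\sigma_v$ is at most $\sum_{u\in W}y_u\le\sqrt k$, so (\ref{EQ:M1}) gives $\sum_{u\in W}y_u\ge\sqrt k-O(\sqrt\eta)$. Hence $y$ is within distance $O(\eta^{1/4})$ of the vector with entries $1/\sqrt k$ on $W$ and $0$ elsewhere. If $v\in B_1$ misses a vertex of $W$, then $\sigma_v\le(k-1)/\sqrt k+O(\eta^{1/4})$, and so $\sigma_v^2\le k-1/2$. By (\ref{EQ:M1}) again, $W$ has at least $(1-O(\sqrt\eta))n$ common neighbors. This proves the claim.

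\medskip
We finish with a rewiring argument of the kind used in~\cite{CDT1,BDT}. Take $W$ from Claim~\ref{CLAIM:stab} with $\xi$ small. Let $T$ be its common neighborhood and let $Y=V(G)\setminus(W\cup T)$, so that $|Y|\le\xi n$. Suppose that $Y\ne\emptyset$.

By (\ref{EQ:common}), each vertex outside $W$ has fewer than $h$ neighbors in $T$. By (\ref{EQ:small}), $\mu_Y:=\mu(G[Y])=O(\sqrt{\xi n})$. So, by Fact~\ref{FACT:norm}, the edges which do not join $W$ to $T$ form a graph of spectral radius $O(\sqrt{\xi n})$. Let $x$ be a nonnegative unit eigenvector for $\mu$. Then
$$2\sqrt k\sum_{v\in T}x_v\ge2\sum_{u\in W}x_u\sum_{v\in T}x_v\ge\mu-O(\sqrt{\xi n})\ge\frac\mu2.$$
Hence $x_u\ge1/(4\sqrt k)$ for $u\in W$. For $v\in T$, we have $x_v\le\sqrt{d(v)}/\mu=O(\sqrt\xi)$. Let $x_Y$ be the restriction of $x$ to $Y$, and let $\sigma$ be the sum of its entries. The eigenvalue equations on $Y$ give $\mu\|x_Y\|^2\le\mu_Y\|x_Y\|^2+(k+h)\sigma$. Therefore
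$$x_Y^TA(G[Y])x_Y\le\frac{(k+h)\mu_Y}{\mu-\mu_Y}\,\sigma=O(\sqrt\xi)\,\sigma.$$

Form $G'$ from $G$ by making $W$ the neighborhood of every vertex of $Y$. It is $H$-free, since in a copy of $H$ the vertices of $Y$ could be replaced by unused vertices of $T$. Each vertex of $Y$ gains a neighbor in $W$, so
$$x^TA(G')x-\mu\ge\Big(\frac1{2\sqrt k}-O(\sqrt\xi)\Big)\sigma\ge\frac\sigma{4\sqrt k}.$$
As $\mu(G')\le\mu$, it follows that $\sigma=0$ and that $x$ is an eigenvector for $\mu(G')$. But $G'$ is connected, so $x$ is positive, a contradiction.

Thus $Y=\emptyset$ and $G$ contains $K_{k,n-k}$. Since $\Delta(G[T])<h$, Fact~\ref{FACT:join} gives $\mu=\sqrt{kn}+O(1)$. \qed

\vspace{10pt}
\centerline{\bf Proof of Theorem~\ref{THM:grid}}
\vspace{5pt}

Let $H=F_{s,t}$ and $h=st$. Thus $H$ has $s$ rows and $t$ columns. Color $(x,y)$ black if $x+y$ is even, and white otherwise. A \emph{block} is the vertex set of a four-cycle of $H$. When we name subgraphs, we ignore isolated vertices.

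\begin{claim}\label{CLAIM:free}
The graph $S_{n,k}(R_0)$ is $H$-free.
\end{claim}

Otherwise there is a set $U\subseteq V(H)$ with $|U|\ge h-k$ and $H[U]\subseteq R_0$.

\vspace{5pt}
\noindent{\bf Case 1.} $\Delta(H[U])\le1$.
\vspace{5pt}

Then each block has at most two vertices in $U$. In (a), the blocks tile $H$, so $|U|\le h/2<h-k$.

In (b), split the rows into consecutive pairs. Some pair has at least $t+1$ vertices in $U$. If any odd column is removed from this pair, then blocks tile the rest. So both vertices of the pair in that column lie in $U$. This gives $(t+1)/2$ edges, which is too many.

In (c), we have $|U|\ge(st+3)/2$. Let $i$ and $j$ be odd, and let $r_i$ and $c_j$ be the numbers of edges of $H[U]$ in row $i$ and in column $j$. Blocks tile the complement of the cross formed by this row and column, so the cross has at least $(s+t)/2+1$ vertices in $U$. Suppose that $r_i+c_j\le1$. Then the row has at most $(t+1)/2$ vertices in $U$, and the column has at most $(s+1)/2$. If their common vertex is in $U$, then it is counted twice. If it is not, then the bound is strict for whichever of the two has no edge. Either way, the cross has at most $(s+t)/2$ vertices in $U$, a contradiction. So $r_i+c_j\ge2$ for all odd $i$ and $j$. Taking minima over odd indices, we get
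$$e(H[U])\ge\tfrac{s+1}2\big(\min r_i+\min c_j\big)\ge s+1.$$
But $R_0$ has no matching of this size.

\vspace{5pt}
\noindent{\bf Case 2.} $\Delta(H[U])=2$.
\vspace{5pt}

Then we are in (c) with $s\in\{3,5\}$. Let $W$ be the set of white vertices of $U$, and put $B=U\cap N(W)$. There are $(st+1)/2$ black vertices, so $W\ne\emptyset$ and $|N(W)|-|W|\le|B|-1$. Also $|B|\le(s+1)/2$, because $H[U]\subseteq R_0$.

The points with two odd coordinates are the vertices of a coarser grid $\Gamma$. The white vertices are the midpoints of the edges of $\Gamma$, and the other black vertices are the centers of its cells. Regard $W$ as a plane subgraph of $\Gamma$, with $a$ components and $r$ bounded faces. Call a cell \emph{inner} if it lies in a bounded face, and \emph{outer} otherwise. Each cell has a side on the boundary of $\Gamma$, so each inner cell has a side in $W$. Let there be $r+b_1$ inner cells, and let $b_2$ be the number of outer cells with a side in $W$. By Euler's formula,
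$$a+b_1+b_2=|N(W)|-|W|\le|B|-1\le2.$$
We shall use the following observation. If two black vertices have degree two in $H[U]$, then they lie on a four-cycle of $H[U]$, and so one of them is the center of a cell with exactly two sides in $W$.

Suppose that $b_1=b_2=0$. Then some cell is inner, and no outer cell is next to an inner one. So every cell is a face, and $W$ contains all edges of $\Gamma$. Now $|B|\ge2$ and each vertex of $B$ has degree at least two in $H[U]$, contrary to the observation.

Hence $b_1+b_2=1$, $|B|=3$ and $s=5$. So $H[U]$ has exactly two nontrivial components, one of which is $K_2$. If there is no inner cell, then $W$ consists of one or two boundary sides of a single cell. If there are two, then $B$ contains one of their two common neighbors, as $|N(W)|=4$. In both cases $H[U]$ has only one nontrivial component, a contradiction.

So there is an inner cell. The cells form a $2\times\frac{t-1}2$ array, which is $2$-connected. Hence there are exactly $b_2$ outer cells. It follows that $W$ misses either one edge of $\Gamma$, or the two edges at a corner. The component $K_2$ requires a black vertex with exactly one neighbor in $W$. Such a vertex exists only if $W$ misses just one edge, and then it is unique. The other two vertices of $B$ have degree two in $H[U]$, while every cell has at least three sides in $W$. This contradicts the observation, and the claim is proved.

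\medskip
Now let $G$ be an $H$-free graph of order $n$ with maximum spectral radius. The width of $H$ is at most $\sqrt h$, so Theorem~\ref{THM:structure} applies with $d=4$ if $h_0$ is large. Thus $G=Q\vee R$, where $Q$ has order $k$. If $|U|=h-k$ and $H-U\subseteq Q$, then $R$ does not contain $H[U]$. By Claim~\ref{CLAIM:free}, $\mu(G)\ge\mu(S_{n,k})$. So, when $\Delta(R)$ is bounded, Fact~\ref{FACT:join}(1) gives
\begin{equation}\label{EQ:Q}
e(\overline Q)\le k\Delta(R)/2.
\end{equation}
A random maximum matching of $K_k$ contains a given edge with probability at most $1/(k-1)$. Hence, by (\ref{EQ:Q}), $Q$ has a matching of size $\lfloor k/2\rfloor$ if $\Delta(R)\le1$, and one of size $\lfloor k/2\rfloor-1$ if $\Delta(R)\le2$.

We say that a row or column has pattern $O$ if $U$ meets it in exactly the odd positions, and pattern $E$ if $U$ meets it in exactly the even positions.

In (a) and (b), let $U$ consist of the white vertices and $(1,1)$. Then $H[U]=P_3$ and $H-U$ has no edge, so $\Delta(R)\le1$. In (b), next give the rows the patterns $O,O,E,O,E,\dots,O$. Then $H[U]=\frac{t+1}2K_2$ and $H-U=\frac{t-1}2K_2$. The latter is contained in $Q$, since $k\ge t-1$. In both cases $G\subseteq S_{n,k}(R_0)$, and equality follows from Claim~\ref{CLAIM:free} and the Perron--Frobenius theorem.

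In (c), we may assume that $t\ge7$. Let $V_b$ be the set of black vertices. Each of the following sets has size $h-k=(st+3)/2$. In the lists of column patterns, dots stand for alternation.
\begin{center}
\begin{tabular}{l|l}
$U$&$H[U]$\\ \hline
$V_b\cup\{(2,1)\}$&$K_{1,3}$\\
$(V_b\setminus\{(3,1)\})\cup\{(2,1),(4,1)\}$&$2P_3$\\
$(V_b\setminus\{(1,1)\})\cup\{(2,1),(1,2)\}$&$P_5$\\
columns $O,O,E,O,O,E,\dots,O$&$(s+1)K_2$\\
columns $O,O,E,O,\dots,E$, and the vertex $(t,1)$&$P_3+\frac{s+1}2K_2$\\[2pt]
columns $O,E,\dots,O,O,E$, and the vertex $(t,1)$&$P_4+\frac{s-1}2K_2$
\end{tabular}
\end{center}
In the first line $H-U$ has no edge, so $\Delta(R)\le2$. In the other lines $H-U$ is a matching with at most $s-1\le\lfloor k/2\rfloor-1$ edges, which is contained in $Q$. So $R$ contains none of the six graphs.

Thus $R$ has at most one component with more than two vertices, and this component has at most four vertices. By the last three lines, $R$ is a subgraph of one of
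$$sK_2,\qquad K_3+\tfrac{s-1}2K_2,\qquad C_4+\tfrac{s-3}2K_2.$$
For these graphs, the pairs $(e,\sum_v d(v)^2)$ are $(s,2s)$, $(\frac{s+5}2,s+11)$ and $(\frac{s+5}2,s+13)$. The first is lexicographically largest for $s\ge7$, and the third is largest for $s\in\{3,5\}$. By Fact~\ref{FACT:join}(2), Claim~\ref{CLAIM:free} and the Perron--Frobenius theorem, $G=S_{n,k}(R_0)$. \qed

\section{Concluding remarks}

Theorem~\ref{THM:structure} fails for $K_{2,3}$, which is leveled planar, so some condition that makes $H$ large is needed. Apart from this, the width is used only to bound the number of pools. We expect that it can be dropped. This would cover all large subgraphs of the square lattice.

\begin{conj}
For every $d$, the conclusion of Theorem~\ref{THM:structure} holds for all but finitely many leveled planar graphs $H$ with $\Delta(H)\le d$ and no isolated vertex.
\end{conj}

Our proof needs $n$ to be very large in terms of $st$. For even cycles a linear bound is enough~\cite{KLSWZ}, and we expect the same for grids.

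\begin{conj}
There is an absolute constant $C$ such that Theorem~\ref{THM:grid}(a) holds for all $n\ge Cst$.
\end{conj}

\end{document}
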